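\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Int}{int}

\title[Affine reverse Besicovitch]{An affine reverse Besicovitch inequality\\via Lipschitz shears}
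\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every convex body of volume one in \(\R^n\) has a
volume-preserving linear image containing a diffeomorphic copy of the cube
whose \(k\)th pair of opposite facets is at distance at least
\(c\log^{-2}(en/k)\). This reverses Besicovitch's inequality with universal
constants, which is impossible with inscribed parallelotopes. By Gromov's
cube inequality it implies the affine reverse Faber--Krahn inequality, and
extends it to all eigenvalues of \(-\Delta_g+\frac14\Sc_g\), for every
Riemannian metric \(g\) that dominates the Euclidean one. We also show that
Gromov's inequality is sharp up to a factor \(C\log^3(en)\) on every convex
body in every position. Thus the principal frequency is determined, to this
accuracy, by the curved cubes that the body contains. The embedding is a
composition of nonlinear shears. At each scale, they replace the part of a
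point that protrudes from the body by a Lipschitz code for it, placed in a
generic subspace.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{curved cube} in \(\R^n\) is the image \(Y\) of \([0,1]^n\) under a
smooth embedding. Its \emph{widths} \(d_1,\ldots,d_n\) are the Euclidean
distances between the images of opposite facets. Two inequalities say that
\(Y\) is at least as large as the rectangular box with the same widths:
\begin{equation}\label{eq:two-inequalities}
|Y|\ge d_1\cdots d_n,
\qquad
\lambda_1(Y)\le\pi^2\sum_{k=1}^n d_k^{-2}.
\end{equation}
Here \(\lambda_1\) is the first Dirichlet eigenvalue of \(-\Delta\). The
first inequality is due to Besicovitch~\cite{Bes52}; see also \cite{Der69}.
The second is Gromov's cube inequality in its spectral form
\cite[4.F\('\)]{Gro23}. For a convex body \(K\subset\R^n\), put
\[
\Box(K)=\inf\Bigl\{\pi^2\sum_{k=1}^n d_k^{-2}:\
\Int K\text{ contains a curved cube with widths }d_1,\ldots,d_n\Bigr\}.
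\]
By \eqref{eq:two-inequalities} and the arithmetic--geometric mean inequality,
\begin{equation}\label{eq:forward}
\Box(K)\,|K|^{2/n}\ge\pi^2n,
\qquad
\Box(K)\ge\lambda_1(K).
\end{equation}

Schmuckenschl\"ager~\cite{Sch11} asked whether every convex body has a linear
image with \(\lambda_1(K)|K|^{2/n}\le Cn\). After bounds of order
\(n\log^2n\) by Klartag and E.~Milman and of order \(n\log n\) by Faifman and
Polterovich (see \cite{FP26}), this was proved by Colbrook and
Stepaniants~\cite{CS26}. Brazitikos~\cite[Theorem~5.7]{Bra26} has since
obtained it in isotropic position. Up to a constant, then, no convex body is
worse than the cube. These proofs work with probability measures, and they do
not identify a part of \(K\) whose shape accounts for the bound. Inscribed
ellipsoids and parallelotopes are in general too small by a power of \(n\);
see Section~\ref{sec:straight}.

We show that a curved cube always accounts for it. Our main result reverses
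the first inequality in \eqref{eq:forward}. By the second, it contains the
affine reverse Faber--Krahn inequality.

\begin{theorem}\label{thm:affine}
There are universal constants \(c,C>0\) with the following property. For
every convex body \(K\subset\R^n\) there is \(S\in\SL_n(\R)\) such that
\(\Int SK\) contains a curved cube with widths
\begin{equation}\label{eq:widths}
d_k\ge\frac{c\,|K|^{1/n}}{\log^2(en/k)},\qquad k=1,\ldots,n.
\end{equation}
In particular, \(d_1\cdots d_n\ge C^{-n}|K|\) and
\(\Box(SK)\,|K|^{2/n}\le Cn\).
\end{theorem}

Two standard positions can be used. A body of volume one is \emph{isotropic}
if its uniform measure is centred and has scalar covariance. It is in
\emph{maximal Gaussian measure position} if no volume-preserving affine map
increases its standard Gaussian measure \cite{Bob11,PP26}. In both cases the
cube can be straightened by a contraction of the whole space, at the price of
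one more logarithm.

\begin{theorem}\label{thm:position}
Let \(K\subset\R^n\) be a convex body of volume one, in isotropic or maximal
Gaussian measure position. Then \(\Int K\) contains a curved cube satisfying
\eqref{eq:widths}. Moreover, there is a \(1\)-Lipschitz smooth diffeomorphism
\(\Psi\) of \(\R^n\), with constant Jacobian, such that \(\Psi(\Int K)\)
contains the box
\[
\prod_{k=1}^n[-s_k,s_k],\qquad s_k=\frac{c}{\log^3(en/k)},
\]
and also an ellipsoid of volume \(c^n\). Here \(c>0\) is universal.
\end{theorem}

Lower bounds for distances persist when the metric is enlarged. The spectral
consequence therefore extends beyond Euclidean geometry. For a smooth
Riemannian metric \(g\) on a neighbourhood of \(K\), with scalar curvature
\(\Sc_g\), let \(\lambda_k(K,g)\) be the \(k\)th Dirichlet eigenvalue of
\(-\Delta_g+\frac14\Sc_g\) on \(\Int K\).

\begin{corollary}\label{cor:riemannian}
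Let \(K\) be as in Theorem~\ref{thm:position}, and suppose that
\(g(v,v)\ge|v|^2\) for all tangent vectors \(v\). Then
\[
\lambda_k(K,g)\le Cn\,k^{2/n}\qquad(k\ge1),
\]
where \(C\) is universal. In particular, \(\min_K\Sc_g\le4Cn\).
\end{corollary}

For the Euclidean metric, the Li--Yau inequality~\cite{LY83} gives a lower
bound of the same order, for every \(K\) and every \(k\).

Our last result reverses the second inequality in \eqref{eq:forward}, and it
needs no change of position. For comparison, the inradius determines
\(\lambda_1(K)\) only up to a factor of order \(n^2\).

\begin{theorem}\label{thm:converse}
There is a universal constant \(C\) such that every convex body
\(K\subset\R^n\) satisfies
\[
\lambda_1(K)\le\Box(K)\le C\log^3(en)\,\lambda_1(K).
\]
\end{theorem}

We do not know whether the logarithms in Theorems~\ref{thm:affine} and
\ref{thm:converse} are needed. Our constants are not sharp. In particular,
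we do not settle the conjecture, discussed in \cite{FP26}, that cubes and
simplices are the exact extremisers in the reverse Faber--Krahn problem.

Among earlier metric results, the closest are Klartag's waist inequality
for a linear image of an arbitrary convex body \cite{Kla17}, and Guth's study
of expanding embeddings of boxes \cite{Gut07}, in which the constants depend
on the dimension.

\subsection{Outline of the proof}

Suppose that \(0\in\Int K\). Let \(B\) be the Euclidean unit ball, \(h_K\)
the support function of \(K\), and \(G\) a standard Gaussian vector. For
\(R>0\), define
\begin{equation}\label{eq:omega}
T_R=\{v\in B:h_K(v)\le R\},
\qquad
\omega_K(R)=\E\sup_{v\in T_R}\ip Gv.
\end{equation}
The number \(\omega_K(R)^2\) is an effective dimension for the set of
directions in which \(K\) has a supporting hyperplane within distance \(R\)
of the origin. All our results come from the following construction.

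\begin{theorem}\label{thm:construction}
There are universal constants \(c_0,C_0>0\) with the following property. Let
\(K\subset\R^n\) be a convex body with \(0\in\Int K\). Fix \(\rho>0\), put
\(\rho_j=2^{-j}\rho\), and let \(J\ge0\) be the least integer with
\(\rho_JB\subset K\). Suppose that positive numbers \(\eps_j,\omega_j\),
\(1\le j\le J\), satisfy
\begin{equation}\label{eq:hypotheses}
\sum_{j=1}^J\eps_j\le1,
\qquad
\omega_K(\rho_j/\eps_j)\le\omega_j,
\qquad
\sum_{j=1}^Jj^6\omega_j^2\le c_0n.
\end{equation}
Then there are an orthogonal decomposition
\(\R^n=E_0\oplus\cdots\oplus E_J\) into nonzero subspaces and
\(1\)-Lipschitz maps \(F_j:\R^n\to E_j\) such that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item \(D_j=\dim E_j\) satisfies \(D_j\le C_0\omega_j^2\) for \(j\ge1\);
\item \(F=F_0+\cdots+F_J\) is a smooth diffeomorphism of \(\R^n\) with
constant Jacobian;
\item if \(|F_j(y)|\le10^{-3}\rho_j\) for all \(0\le j\le J\), then
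\(y\in\Int K\).
\end{enumerate}
\end{theorem}

We build \(F^{-1}\) by adding the subspaces \(E_j\) one at a time. Before
step \(j\), each point \(x\) constructed so far lies within distance
\(2\rho_j\) of a dilate \(\tau K\). Let \(r\) be the residual of \(x\) under
nearest-point projection onto the slightly larger body \((\tau+\eps_j)K\).
The gap between the two dilates forces \(r\) to lie in
\(2\rho_jT_{\rho_j/\eps_j}\). Hence \(r\) has an approximate Lipschitz code
in \(O(\omega_j^2)\) dimensions. Here we combine the Johnson--Lindenstrauss
lemma with Kirszbraun's theorem, as Cohen, DeVore, Petrova and
Wojtaszczyk~\cite{CDPW22} did for stable manifold widths.

We then subtract the decoded residual from \(x\) and write its code in
\(E_j\). This is done by two shears, in the manner of Klee's trick for
extending homeomorphisms \cite{Kle55}. If \(E_j\) is generic, the code is
almost entirely absorbed by \(\eps_jK\), and the bound on the distance is
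halved.

The number of steps is unbounded, so we cannot lose a constant factor in
each. A generic subspace has enough room to hold the code magnified by
\(j\). Undoing step \(j\) then has Lipschitz constant at most
\((1+4/j^2)^{1/2}\), and the product of these numbers converges.

It remains to estimate \(\omega_K\). For Theorem~\ref{thm:position} we use
results of Paouris and Pathak~\cite{PP26} and Brazitikos~\cite{Bra26}. For
Theorem~\ref{thm:converse} we run the heat flow from the square of the ground
state, which gives \(\omega_K(R)^2\le4R\sqrt{\lambda_1(K)}\).

\subsection{Notation and conventions}

Convex bodies are compact and have nonempty interior; no symmetry is
assumed. We write \(|\cdot|\) for volume and for the Euclidean norm, and
\(P_E\) for orthogonal projection onto a subspace \(E\). Lipschitz constants
are Euclidean. The Gaussian width of a bounded set \(T\) is
\(w(T)=\E\sup_{v\in T}\ip Gv\). Thus
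\[
\omega_K(R)=w(T_R)=R\,w(K^\circ\cap R^{-1}B),
\]
where \(K^\circ=\{h_K\le1\}\), and \(\omega_K\) is nondecreasing.

For a convex body \(L\), let \(\Pi_L\) be the nearest-point projection onto
\(L\). We use two standard facts about the residual \(r(x)=x-\Pi_Lx\). It is
\(1\)-Lipschitz, and
\begin{equation}\label{eq:normal}
\ip{r(x)}{\Pi_Lx}=h_L(r(x)).
\end{equation}
The letters \(c,C\) stand for positive universal constants. Those without a
subscript may vary from line to line.

\section{Gaussian widths and elementary geometric facts}
\label{sec:widths}

We begin with a lower and an upper bound for \(\omega_K\).

\begin{lemma}\label{lem:omega}
Let \(K\) be a convex body with \(0\in\Int K\), and let \(R>0\).
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item If \(2RB\not\subset K\), then \(\omega_K(R)\ge1/6\).
\item For every \(s>0\),
\[
\omega_K(R)\le\frac{R+\E\dist(sG,K)}{s}.
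\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), some unit vector \(v\) has \(h_K(v)<2R\). Then \(T_R\) contains
\(0\) and \(v/2\), so
\[
\omega_K(R)\ge\frac12\E\ip Gv_+=\frac1{2\sqrt{2\pi}}>\frac16.
\]
For (ii), write \(sG=\Pi_K(sG)+(sG-\Pi_K(sG))\). Every \(v\in T_R\) satisfies
\(\ip{sG}v\le R+\dist(sG,K)\). Take the supremum and then the expectation.
\end{proof}

The next proposition is the only place where the choice of position enters.

\begin{proposition}[Paouris--Pathak; Brazitikos]\label{prop:position}
Let \(K\subset\R^n\) have volume one and be in isotropic or maximal Gaussian
measure position. Then \(0\in\Int K\), and
\begin{equation}\label{eq:position-width}
\omega_K(R)\le C_1R\sqrt{\log(en/R^2)}\qquad(0<R\le\sqrt n).
\end{equation}
\end{proposition}

\begin{proof}
In both positions the origin is the barycentre of a positive density on
\(K\), uniform or Gaussian, so it is an interior point. In maximal Gaussian
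measure position, Paouris and Pathak \cite[Section~1.4]{PP26} prove that
\[
w\bigl(nK^\circ\cap t\sqrt n\,B\bigr)\le Cn\sqrt{\log(et^2)}\qquad(t\ge1).
\]
With \(t=\sqrt n/R\), this is \eqref{eq:position-width}.

Now let \(K\) be isotropic, with covariance \(L_K^2I_n\). The Gaussian
entropy bound gives \(L_K\ge(2\pi e)^{-1/2}\). We use
\cite[Corollary~1.3]{Bra26} with a single summand. It states that, for a
centred log-concave vector \(X\) with covariance \(I_n\) and a convex
\(1\)-Lipschitz function \(f\),
\[
\E f(aG)\le\E f(X)+Ca^2\sqrt n\,e^{-c/a^2}\qquad(0<a\le c).
\]
Let \(X\) be uniform on \(K/L_K\) and \(f=\dist(\cdot,K/L_K)\), so that
\(f(X)=0\). Lemma~\ref{lem:omega}(ii) with \(s=aL_K\) yields
\[
\omega_K(R)\le\frac{R}{aL_K}+Ca\sqrt n\,e^{-c/a^2}.
\]
Choose \(a\) to be a small universal multiple of
\((\log(en/R^2))^{-1/2}\). Then \(e^{-c/a^2}\le R/\sqrt n\), and
\eqref{eq:position-width} follows.
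\end{proof}

The sets \(T_R\) play two roles in the construction. They contain the
residuals that we need to remove, and they tell us which vectors can be
added to \(K\) at little cost.

\begin{lemma}[Residuals]\label{lem:residual}
Let \(0\in\Int K\), \(\tau\ge0\) and \(\eps,\sigma>0\). If
\(x\in\tau K+2\sigma B\), then
\[
x-\Pi_{(\tau+\eps)K}\,x\in2\sigma\,T_{\sigma/\eps}.
\]
\end{lemma}

\begin{proof}
Denote the residual by \(r\). Since \(\tau K\subset(\tau+\eps)K\), we have
\(|r|\le2\sigma\). By \eqref{eq:normal} and the assumption on \(x\),
\[
|r|^2+(\tau+\eps)h_K(r)=\ip rx\le\tau h_K(r)+2\sigma|r|.
\]
Hence \(\eps h_K(r)\le2\sigma|r|-|r|^2\le\sigma^2\), and so
\(h_K(r/(2\sigma))\le\sigma/\eps\).
\end{proof}

\begin{lemma}[Absorption]\label{lem:absorption}
Let \(0\in\Int K\), and let \(E\) be a subspace such that
\(|P_Ev|\le\kappa\) for all \(v\in T_R\). Then every \(z\in E\) satisfies
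\[
z\in\kappa|z|\,\bigl(B+R^{-1}K\bigr).
\]
\end{lemma}

\begin{proof}
For \(v\ne0\), the vector \(v/(|v|+R^{-1}h_K(v))\) belongs to \(T_R\).
Therefore
\[
\ip zv\le|z|\,|P_Ev|\le\kappa|z|\bigl(|v|+R^{-1}h_K(v)\bigr).
\]
The right-hand side is the support function of the compact convex set in the
statement.
\end{proof}

\section{Lipschitz codes and generic subspaces}
\label{sec:codes}

A set of small Gaussian width can be recovered, up to a fixed error, from a
small number of Lipschitz coordinates. The argument follows \cite{CDPW22},
with Sudakov's inequality supplying the net.

\begin{lemma}\label{lem:code}
Let \(0\in T\subset B\), and suppose that \(w(T)\le\omega\) with
\(\omega\ge1/6\). There are an integer \(1\le D\le C_0\omega^2\), a
\(1\)-Lipschitz map \(\alpha:\R^n\to\R^D\) with \(\alpha(0)=0\), and a
\(2\)-Lipschitz map \(\beta:\R^D\to\R^n\), such that
\[
|\beta(\alpha(v))-v|\le\frac1{16}\qquad(v\in T).
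\]
\end{lemma}

\begin{proof}
Let \(\mathcal N\) be a maximal \(1/48\)-separated subset of \(T\) containing
\(0\). Sudakov's inequality \cite[Section~7.4]{Ver18} gives
\(\log\#\mathcal N\le C\omega^2\). By the Johnson--Lindenstrauss
lemma~\cite{JL84}, there are
\(1\le D\le C\log(2\,\#\mathcal N)\le C_0\omega^2\) and a map
\(\alpha:\mathcal N\to\R^D\) with \(\alpha(0)=0\) and
\[
\tfrac12|p-q|\le|\alpha(p)-\alpha(q)|\le|p-q|\qquad(p,q\in\mathcal N).
\]
Let \(\beta\) be its inverse on \(\alpha(\mathcal N)\). By Kirszbraun's
theorem~\cite{Kir34}, both maps extend to the whole space with the same
Lipschitz bounds. Given \(v\in T\), choose \(p\in\mathcal N\) with
\(|v-p|\le1/48\). Since \(\beta(\alpha(p))=p\),
\[
|\beta(\alpha(v))-v|
\le|\beta(\alpha(v))-\beta(\alpha(p))|+|p-v|\le\frac3{48}.
\qedhere
\]
\end{proof}

The hypothesis of Lemma~\ref{lem:absorption} will be met by a random choice
of subspaces. We need the following standard estimate for random
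projections; compare \cite[Section~7.7]{Ver18}.

\begin{lemma}\label{lem:random}
Let \(0\in T\subset B\), and let \(E\) be a uniformly distributed subspace of
dimension \(m\ge1\). Then
\[
\E\sup_{v\in T}|P_Ev|\le C\,\frac{w(T)+\sqrt m}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
Write \(E=U\R^m\), where \(U\) is a Haar orthogonal matrix, and put
\(h(z)=\sup_{v\in T}\ip zv\). If \(\mathcal M\) is a \(1/2\)-net of the unit
sphere of \(\R^m\) with at most \(5^m\) points, then
\[
\sup_{v\in T}|P_Ev|\le2\max_{z\in\mathcal M}h(Uz).
\]
Each \(Uz\) is uniform on the unit sphere of \(\R^n\), so
\(\E h(Uz)=w(T)/\E|G|\le Cw(T)/\sqrt n\). As \(h\) is \(1\)-Lipschitz,
concentration on the sphere shows that \(h(Uz)-\E h(Uz)\) is subgaussian with
parameter \(C/\sqrt n\). The maximum of \(5^m\) such variables has
expectation at most \(C\sqrt{m/n}\).
\end{proof}

\section{Shears and curved cubes}
\label{sec:shears}

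In this section we prove Theorem~\ref{thm:construction}. Assume its
hypotheses, and put
\[
R_j=\frac{\rho_j}{\eps_j}\quad(1\le j\le J),
\qquad
\tau_j=2\sum_{i=1}^j\eps_i\quad(0\le j\le J).
\]
For \(1\le j\le J\), minimality of \(J\) gives \(2\rho_jB\not\subset K\).
Since \(R_j\ge\rho_j\), Lemma~\ref{lem:omega}(i) shows that
\(\omega_j\ge1/6\). We may therefore apply Lemma~\ref{lem:code} to
\(T_{R_j}\). Let \(D_j\le C_0\omega_j^2\), \(\alpha_j\) and \(\beta_j\) be
the resulting dimension and maps.

\begin{lemma}[Choice of subspaces]\label{lem:flag}
If \(c_0\) is small enough, there is an orthogonal decomposition
\(\R^n=E_0\oplus\cdots\oplus E_J\), with \(E_0\ne\{0\}\) and
\(\dim E_j=D_j\) for \(j\ge1\), such that the subspaces
\(H_j=E_0\oplus\cdots\oplus E_j\) satisfy
\begin{equation}\label{eq:flag}
|P_{H_{j-1}^\perp}v|\le\frac1{32j}
\qquad(v\in T_{R_j},\ 1\le j\le J).
\end{equation}
\end{lemma}

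\begin{proof}
Let \(m_j=D_j+\cdots+D_J\). By \eqref{eq:hypotheses},
\[
\omega_j^2\le c_0nj^{-6},
\qquad
m_j\le j^{-6}\sum_{i=j}^Ji^6D_i\le C_0c_0nj^{-6}.
\]
If \(C_0c_0\le1/2\), a decomposition with the required dimensions exists.
Rotate it by a Haar orthogonal matrix, and let \(\kappa_j\) be the supremum
over \(v\) of the left-hand side of \eqref{eq:flag}. The subspace
\(H_{j-1}^\perp\) is uniformly distributed and has dimension \(m_j\). Hence
Lemma~\ref{lem:random} gives
\[
\E\sum_{j=1}^Jj\kappa_j\le C\sqrt{c_0}\sum_{j=1}^\infty j^{-2}.
\]
Fix \(c_0\) so that the right-hand side is at most \(1/32\). Some rotation
then has \(\sum_jj\kappa_j\le1/32\), which implies \eqref{eq:flag}.
\end{proof}

Fix such a decomposition, and identify \(\R^{D_j}\) isometrically with
\(E_j\). The points constructed in the first \(j\) steps will lie in
\[
\Omega_j=H_j\cap(\tau_jK+\rho_jB).
\]
The Minkowski sum is formed in \(\R^n\), so no information about sections of
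\(K\) is needed. Note that
\begin{equation}\label{eq:ends}
\Omega_0=H_0\cap\rho_0B,
\qquad
\Omega_J\subset3K.
\end{equation}

\begin{lemma}[One step]\label{lem:step}
For each \(1\le j\le J\) there is a smooth diffeomorphism
\[
(\Phi_j,\Xi_j):H_j\to H_{j-1}\times E_j
\]
with constant Jacobian, such that
\begin{equation}\label{eq:step-lipschitz}
\Lip\Phi_j\le\Bigl(1+\frac4{j^2}\Bigr)^{1/2},
\qquad
\Lip\Xi_j\le4,
\end{equation}
and such that, for \(y\in H_j\),
\begin{equation}\label{eq:step-inclusion}
\Phi_j(y)\in\Omega_{j-1}\ \text{ and }\ |\Xi_j(y)|\le\frac{\rho_j}8
\quad\Longrightarrow\quad y\in\Omega_j.
\end{equation}
\end{lemma}

\begin{proof}
Let \(L=(\tau_{j-1}+\eps_j)K\) and \(r(x)=x-\Pi_Lx\). Define
\(a_0:H_{j-1}\to E_j\) and \(b_0:E_j\to H_{j-1}\) by
\[
a_0(x)=2\rho_j\,\alpha_j\Bigl(\frac{r(x)}{2\rho_j}\Bigr),
\qquad
b_0(\zeta)=2\rho_j\,P_{H_{j-1}}\beta_j\Bigl(\frac{\zeta}{2\rho_j}\Bigr).
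\]
Then \(\Lip a_0\le1\) and \(\Lip b_0\le2\). If \(x\in\Omega_{j-1}\), then
\(x\in\tau_{j-1}K+2\rho_jB\), and Lemma~\ref{lem:residual} gives
\(r(x)\in2\rho_jT_{R_j}\). Consequently \(|a_0(x)|\le2\rho_j\), and
Lemma~\ref{lem:code} and \eqref{eq:flag} give
\[
|b_0(a_0(x))-r(x)|
\le\frac{2\rho_j}{16}+|P_{H_{j-1}^\perp}r(x)|
\le\frac{3\rho_j}{16}.
\]

Convolve \(a_0\) and \(b_0\) with smooth probability densities supported in
the centred balls of radius \(\rho_j/64\) in their domains. We obtain smooth
maps \(a,b\) with the same Lipschitz bounds, and with
\(|a-a_0|\le\rho_j/64\) and \(|b-b_0|\le\rho_j/32\). The composition changes
by at most \(\rho_j/16\). Thus
\begin{equation}\label{eq:decoding}
|a(x)|\le3\rho_j,
\qquad
|b(a(x))-r(x)|\le\frac{\rho_j}4
\qquad(x\in\Omega_{j-1}).
\end{equation}

Now define \(\Gamma:H_{j-1}\times E_j\to H_j\) by
\begin{equation}\label{eq:shears}
\Gamma(x,\xi)=x-b(\zeta)+j\zeta,
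\qquad\text{where }\zeta=a(x)+\xi.
\end{equation}
This is the shear \((x,\xi)\mapsto(x,\zeta)\), followed by the shear
\((x,\zeta)\mapsto(x-b(\zeta),\zeta)\) and by dilation of \(E_j\) by the
factor \(j\). It is therefore a smooth diffeomorphism with constant
Jacobian. Let \((\Phi_j,\Xi_j)\) be its inverse. For \(y=y'+z\), with
\(y'\in H_{j-1}\) and \(z\in E_j\), we have
\[
\Phi_j(y)=y'+b(z/j),
\qquad
\Xi_j(y)=z/j-a(\Phi_j(y)).
\]
Since \(y'\) and \(z\) are orthogonal, Cauchy--Schwarz gives the first bound
in \eqref{eq:step-lipschitz}. It follows that
\(\Lip\Xi_j\le1+\sqrt5<4\).

To prove \eqref{eq:step-inclusion}, let \(x\in\Omega_{j-1}\) and
\(|\xi|\le\rho_j/8\), and write
\[
\Gamma(x,\xi)=\Pi_Lx+\bigl(r(x)-b(\zeta)\bigr)+j\zeta.
\]
The first term lies in \((\tau_{j-1}+\eps_j)K\). By \eqref{eq:decoding}, the
second has norm at most \(\rho_j/4+2|\xi|\le\rho_j/2\). The third lies in
\(H_{j-1}^\perp\) and has norm at most \(4j\rho_j\). By \eqref{eq:flag} and
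Lemma~\ref{lem:absorption},
\[
j\zeta\in\frac{\rho_j}8\bigl(B+R_j^{-1}K\bigr)
=\frac{\rho_j}8B+\frac{\eps_j}8K.
\]
Adding the three terms gives
\(\Gamma(x,\xi)\in(\tau_{j-1}+2\eps_j)K+\rho_jB\). This point also lies in
\(H_j\), so it belongs to \(\Omega_j\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
For \(y\in\R^n=H_J\), set \(x_J=y\), and define successively
\[
x_{j-1}=\Phi_j(x_j),\qquad\xi_j=\Xi_j(x_j)\qquad(j=J,\ldots,1).
\]
Finally, set \(\xi_0=x_0\in E_0\). By Lemma~\ref{lem:step}, the map
\(y\mapsto\xi_0+\cdots+\xi_J\) is a composition of smooth diffeomorphisms
with constant Jacobian. Euler's product formula gives
\[
\prod_{j=1}^\infty\Bigl(1+\frac4{j^2}\Bigr)=\frac{\sinh2\pi}{2\pi}<49.
\]
Hence, as functions of \(y\), each \(x_j\) is \(7\)-Lipschitz and each
\(\xi_j\) is \(28\)-Lipschitz.

Suppose that \(|\xi_j|\le\rho_j/8\) for all \(j\). Then \(x_0\in\Omega_0\),
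and \eqref{eq:step-inclusion} gives \(x_j\in\Omega_j\) by induction. By
\eqref{eq:ends}, \(y\in3K\).

Put \(F_j(y)=\xi_j(4y)/112\). These maps are \(1\)-Lipschitz, and (i) and
(ii) hold. If \(|F_j(y)|\le10^{-3}\rho_j\) for all \(j\), then
\(|\xi_j(4y)|\le\rho_j/8\) for all \(j\). Therefore
\(y\in\frac34K\subset\Int K\), which is (iii).
\end{proof}

\begin{proposition}\label{prop:cube}
Under the hypotheses of Theorem~\ref{thm:construction}, \(\Int K\) contains a
curved cube whose widths fall into groups of sizes \(D_0,\ldots,D_J\), those
in group \(j\) being at least \(c\rho_j/\sqrt{D_j}\). In particular,
\begin{equation}\label{eq:box-bound}
\Box(K)\le C\sum_{j=0}^J\frac{D_j^2}{\rho_j^2}.
\end{equation}
\end{proposition}

\begin{proof}
Choose an orthonormal basis of each \(E_j\). Let \(Q\) be the centred box
with half-side \(10^{-3}\rho_j/\sqrt{D_j}\) along each basis vector of
\(E_j\). By (ii) and (iii), \(F^{-1}(Q)\) is a curved cube in \(\Int K\).
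Each coordinate of \(F\) in this basis is \(1\)-Lipschitz, and is constant on
each of the two corresponding facets. So each width of \(F^{-1}(Q)\) is at
least the corresponding side of \(Q\).
\end{proof}

\section{Curved cubes and the first eigenvalue}
\label{sec:eigenvalue}

The passage from curved cubes to eigenvalues rests on Gromov's cube
inequality for scalar curvature \cite[Section~3.8]{Gro19}, proved in all
dimensions by Wang, Xie and Yu \cite[Theorem~1.1]{WXY21}. We use it in the
following form. If a smooth Riemannian metric on \([0,1]^m\) has distances
\(\ell_1,\ldots,\ell_m\) between opposite facets, then
\begin{equation}\label{eq:wxy}
\min\Sc\le4\pi^2\sum_{i=1}^m\ell_i^{-2}.
\end{equation}
The spectral version follows by a known warping argument; see \cite{Gro23}
and \cite[Section~5]{HKKZ23}. We recall it in order to fix the constants.

\begin{proposition}[Gromov's spectral cube inequality]\label{prop:gromov}
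Let \(U\subset\R^n\) be a bounded connected open set containing a curved cube
\(Y\) with widths \(d_1,\ldots,d_n\). Let \(g\) be a smooth metric on a
neighbourhood of \(\overline U\) that dominates the Euclidean metric. Then
the first Dirichlet eigenvalue \(\lambda\) of \(-\Delta_g+\frac14\Sc_g\) on
\(U\) satisfies
\[
\lambda\le\pi^2\sum_{k=1}^nd_k^{-2}.
\]
\end{proposition}

\begin{proof}
Let \(u\) be a positive first eigenfunction; it is smooth in \(U\). Give
\(Y\times[0,M]^N\) the metric \(g+u^{4/(N+1)}|\mathrm dt|^2\). By the warped
product formula, its scalar curvature is
\[
\Sc_g-\frac{4N}{N+1}\,\frac{\Delta_gu}u=\frac{\Sc_g+4N\lambda}{N+1}.
\]
The first \(n\) pairs of opposite facets are at distances at least
\(d_1,\ldots,d_n\). The other \(N\) pairs are at distance at least
\(M\min_Yu^{2/(N+1)}\). Apply \eqref{eq:wxy} and let \(M\to\infty\) to obtain
\[
\frac{\min_Y\Sc_g+4N\lambda}{N+1}\le4\pi^2\sum_{k=1}^nd_k^{-2}.
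\]
Now let \(N\to\infty\).
\end{proof}

For the opposite direction, we bound \(\omega_K\) by the eigenvalue.

\begin{lemma}\label{lem:groundstate}
Let \(\psi\) be the positive first Dirichlet eigenfunction of a convex body
\(K\), with \(\int\psi^2=1\), and let \(\lambda=\lambda_1(K)\). Suppose that
\(\int x\,\psi(x)^2\,\mathrm dx=0\). Then \(0\in\Int K\), and
\[
\omega_K(R)^2\le4R\sqrt\lambda\qquad(R>0).
\]
\end{lemma}

\begin{proof}
The barycentre of a probability density on \(K\) is an interior point. Let
\(f=\dist(\cdot,K)\) and \(f_t(x)=\E f(x+\sqrt t\,G)\). For \(t>0\), the
function \(f_t\) is smooth, convex and \(1\)-Lipschitz, and
\(\partial_tf_t=\frac12\Delta f_t\). Extended by zero, \(\psi^2\) is a
compactly supported function in \(W^{1,1}(\R^n)\). Integration by parts and
Cauchy--Schwarz give
\[
\frac{\mathrm d}{\mathrm dt}\int f_t\,\psi^2
=-\int\psi\,\ip{\nabla f_t}{\nabla\psi}
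\le\Bigl(\int|\nabla\psi|^2\Bigr)^{1/2}=\sqrt\lambda.
\]
As \(t\downarrow0\), \(f_t\to f\) uniformly, and \(f\) vanishes on \(K\).
Jensen's inequality therefore yields
\[
\E\dist(sG,K)=f_{s^2}(0)\le\int f_{s^2}\,\psi^2\le s^2\sqrt\lambda.
\]
By Lemma~\ref{lem:omega}(ii), \(\omega_K(R)\le R/s+s\sqrt\lambda\). Minimise
over \(s>0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The lower bound for \(\Box(K)\) is Proposition~\ref{prop:gromov} for the
Euclidean metric. For the upper bound, translate \(K\) so that
Lemma~\ref{lem:groundstate} applies. Let \(\lambda=\lambda_1(K)\), and set
\[
\ell=7+\lceil\log_2n\rceil,
\qquad
\rho=\frac{\eta n}{\ell\sqrt\lambda},
\]
where \(0<\eta\le1\) is a universal constant to be chosen.

If \(\sigma B\not\subset K\), then Lemmas~\ref{lem:omega}(i) and
\ref{lem:groundstate} give \(1/36\le2\sigma\sqrt\lambda\). Since
\(\rho_\ell\le1/(128\sqrt\lambda)\), it follows that
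\(\rho_\ell B\subset K\). Thus \(J\le\ell\), and we may take
\(\eps_j=1/\ell\). By Lemma~\ref{lem:groundstate}, the second condition in
\eqref{eq:hypotheses} holds with
\[
\omega_j^2=4\ell\rho_j\sqrt\lambda=4\eta\,2^{-j}n.
\]
Choose \(\eta\) so that \(4\eta\sum_{j\ge1}j^62^{-j}\le c_0\), which gives
the third condition. Then \(D_j\le C2^{-j}n\) for \(j\ge1\), and also for
\(j=0\). By \eqref{eq:box-bound},
\[
\Box(K)\le C(J+1)\frac{n^2}{\rho^2}\le C\ell^3\lambda.
\qedhere
\]
\end{proof}

\begin{remark}\label{rem:exponent}
Suppose that \(\omega_K(R)^2\le Cn(R/\sqrt n)^q\) and that \(\rho\) is a
small multiple of \(\sqrt n\). The \(j\)th term in \eqref{eq:box-bound} is
then at most of order \(n\eps_j^{-2q}4^{(1-q)j}\). If \(q>1\), both this
series and \(\sum\eps_j\) can be made to converge. The ground state alone
gives the borderline exponent \(q=1\), which is the source of the logarithms
in Theorem~\ref{thm:converse}. A similar threshold occurs in the Brownian
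bridge argument of \cite{CS26}.
\end{remark}

\section{Proof of the affine reverse Besicovitch inequality}
\label{sec:main}

In the positions of Proposition~\ref{prop:position}, the exponent in
Remark~\ref{rem:exponent} is two, up to a logarithm. This is enough to
control every individual width.

\begin{proof}[Proof of Theorem~\ref{thm:position}]
Take \(\rho=\eta\sqrt n\), with a universal \(0<\eta\le1/3\) to be chosen,
and \(\eps_j=\frac13j^{-3/2}\). Then \(\sum_j\eps_j<1\). Since
\(j^{3/2}2^{-j}\le1\), the radii
\[
R_j=\frac{\rho_j}{\eps_j}=3\eta\,j^{3/2}2^{-j}\sqrt n
\]
satisfy \(\eta2^{-j}\sqrt n\le R_j\le\sqrt n\). In particular,
\(\log(en/R_j^2)\le5j\log(1/\eta)\). By Proposition~\ref{prop:position}, we
may take
\[
\omega_j^2=45\,C_1^2\,\eta^2\log(1/\eta)\,j^44^{-j}n.
\]
Fix \(\eta\) so small that \(\sum_{j\ge1}j^6\omega_j^2\le c_0n\).
Theorem~\ref{thm:construction} now applies, with
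\begin{equation}\label{eq:dimensions}
D_j\le C(j+1)^44^{-j}n,
\qquad
\frac{\rho_j}{\sqrt{D_j}}\ge\frac c{(j+1)^2}
\qquad(0\le j\le J).
\end{equation}

List orthonormal bases of \(E_J,E_{J-1},\ldots,E_0\) in this order. If the
\(k\)th vector belongs to \(E_j\), then
\(k\le\sum_{i\ge j}D_i\le C2^{-j}n\), and hence
\begin{equation}\label{eq:index}
j+1\le C\log(en/k).
\end{equation}
By \eqref{eq:dimensions} and \eqref{eq:index}, the curved cube of
Proposition~\ref{prop:cube} satisfies \eqref{eq:widths}.

For the second assertion, define
\[
\Psi=\sum_{j=0}^J\frac{F_j}{2(j+1)}.
\]
This is \(F\) followed by an invertible linear map, so it is a smooth
diffeomorphism with constant Jacobian. The \(E_j\) are orthogonal, and
therefore \((\Lip\Psi)^2\le\frac14\sum_{j\ge0}(j+1)^{-2}<1\). By
Theorem~\ref{thm:construction}(iii), \(\Psi(\Int K)\) contains the product
of the centred balls in \(E_j\) of radii
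\[
t_j=\frac{\rho_j}{2000(j+1)}.
\]

This product contains the box with half-sides
\(t_j/\sqrt{D_j}\ge c(j+1)^{-3}\) along the basis vectors of \(E_j\). After
composing \(\Psi\) with an orthogonal map, \eqref{eq:index} gives the box in
the statement. The product also contains the ellipsoid with semi-axes
\(t_j\ge c4^{-j}\sqrt n\) in \(E_j\). Its volume is at least
\(c^n4^{-\sum_jjD_j}\), and \(\sum_jjD_j\le Cn\) by \eqref{eq:dimensions}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
The statement is invariant under translation and dilation, so we may assume
that \(K\) has volume one and barycentre zero. Choose \(S\in\SL_n(\R)\) so
that \(SK\) is isotropic. Theorem~\ref{thm:position} gives
\eqref{eq:widths}. For every \(q>0\),
\begin{equation}\label{eq:log-sum}
\sum_{k=1}^n\log^q(en/k)\le n\int_0^1\log^q(e/t)\,\mathrm dt,
\end{equation}
and the integral is finite. With \(q=4\), this gives
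\(\sum_kd_k^{-2}\le Cn\). The bound on \(d_1\cdots d_n\) follows by the
arithmetic--geometric mean inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:riemannian}]
Let \(m=\lceil k^{1/n}\rceil\le2k^{1/n}\). Cut each side of the box in
Theorem~\ref{thm:position} into \(m\) equal parts. The preimages under
\(\Psi\) of the resulting open boxes are \(m^n\ge k\) disjoint connected open
subsets of \(K\). Each contains the preimage of a closed box with sides
\(s_i/m\). As \(\Psi\) is \(1\)-Lipschitz, this preimage is a curved cube
with widths at least \(s_i/m\).

By Proposition~\ref{prop:gromov} and \eqref{eq:log-sum} with \(q=6\), the
first eigenvalue of each of the open sets is at most
\[
\pi^2m^2\sum_{i=1}^ns_i^{-2}\le Cn\,k^{2/n}.
\]
The min--max principle gives the same bound for \(\lambda_k(K,g)\). Finally,
\(\lambda_1(K,g)\ge\frac14\min_K\Sc_g\).
\end{proof}

\subsection{Comparison with ellipsoids and parallelotopes}
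\label{sec:straight}

We close by checking that the bending cannot be avoided in any position. An
ellipsoid inside a parallelotope of volume one has volume at most
\((C/\sqrt n)^n\). By the Faber--Krahn inequality, its first eigenvalue is at
least \(cn^2\).

For inscribed parallelotopes, let \(n\) be a power of two, let \(W\) be an
orthogonal matrix with entries \(\pm n^{-1/2}\), and put
\[
K=\{x:\norm x_\infty\le1,\ \norm{Wx}_\infty\le1\}.
\]
By \v Sid\'ak's inequality~\cite{Sid67}, the Gaussian measure of \(K\) is at
least \(0.68^{2n}\). Hence \(|K|\ge(2\pi)^{n/2}0.68^{2n}\ge1\).

Any parallelotope in \(K\) has a centred translate \(A[-1,1]^n\subset K\), by
symmetry and convexity. The rows of \(A\) and of \(WA\) then have
\(\ell_1\)-norm at most one. The columns \(v_1,\ldots,v_n\) of \(A\)
therefore satisfy
\[
\sum_i\norm{v_i}_1\le n,
\qquad
\sum_i\norm{Wv_i}_1\le n.
\]
Since \(|v|^2\le\norm v_1\norm v_\infty\le n^{-1/2}\norm v_1\norm{Wv}_1\),
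Cauchy--Schwarz gives \(\sum_i|v_i|\le n^{3/4}\). By Hadamard's inequality,
the parallelotope has volume at most \((2n^{-1/4})^n\).

This volume bound is unchanged when \(K\) is replaced by \(SK\), with
\(S\in\SL_n(\R)\). By Besicovitch's inequality, the widths of every
parallelotope in \(SK\) satisfy
\[
|K|^{2/n}\sum_{k=1}^nd_k^{-2}\ge\frac{n^{3/2}}4.
\]
For the curved cube of Theorem~\ref{thm:affine}, the same quantity is at
most \(Cn\).

\end{document}
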